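# Type Theory in Type Theory, Strictly: Normalisation for Quotient Inductive Types with Definitional Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Martin-Löf type theory with *strict* quotient inductive-inductive types, whose equations hold by conversion. Under an algebraic condition that we call tameness, we prove normalisation, canonicity and decidability of type checking. We then show that the intrinsic syntax of the extended theory is itself tame. So at any point one may declare the syntax of everything declared so far, with the substitution laws, β and η all definitional. This syntax needs no transports, and it can be interpreted in a univalent universe without K. We also obtain a type theory with canonicity and decidable type checking, consistent with univalence, in which semisimplicial types are definable.

## 1. Introduction

Quotient inductive-inductive types (QIITs) allow us to define the well-typed syntax of type theory inside type theory [4]. Altenkirch and Kaposi [5] proved normalisation by evaluation (NBE) for such a syntax. They left three questions about the method: how to justify QIITs, how to remove the boilerplate that their equations cause, and how to do without the axiom K.

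The last two difficulties have one cause. Conversion in the object theory is represented by propositional equality in the host. Each use of it therefore needs a transport, and K or set truncation is used to make the transports agree. After truncation, the eliminator no longer gives an interpretation in a univalent universe, since that universe is not a set. Overcoming this is the problem of making homotopy type theory "eat itself" [24].

In this paper we represent conversion by conversion, and we prove that the host remains decidable.

### 1.1 Specifying strict QIITs

A strict QIIT is declared by a finite generalised algebraic theory. Its sorts become types, its operations become constructors, and its equations become conversion rules. A function out of it is defined by *strict induction*: we give motives and methods, and the type checker verifies by conversion that the methods respect the equations.

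This side condition cannot simply be made propositional. Take constructors a and b with a = b. If a proof of Id(x,y) sufficed to define f with f a = x and f b = y, we would have equality reflection, which is undecidable [10].

A theory is *tame* if its finitely generated free algebras have a uniformly decidable word problem and adding a generator identifies no old elements. A *signature* Φ is a type theory with Π, Σ, unit types and universes, followed by finitely many declarations. These may introduce identity types, postulates, strict QIITs for tame theories, and strict inductions. We write Syn(Φ) for the algebraic theory of its contexts, substitutions, types and terms.

**Theorem A.** For every signature, conversion and type checking are decidable. If there are no postulates, the closed terms of each strict QIIT form the initial algebra of its theory.

**Theorem B.** For every signature Φ, the theory Syn(Φ) is tame.

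Theorem B allows us to declare Syn(Φ) as a strict QIIT, and to repeat this. We give two applications.

**Theorem C.** There is a consistent type theory H = ⋃ Hₙ with univalent universes and decidable type checking, such that Hₙ₊₁ contains the strict syntax of Hₙ and its standard interpretation in the universe Uₙ.

**Theorem D.** Semisimplicial types are definable in a signature without postulates. This signature has canonicity and decidable type checking, and is consistent with univalence.

### 1.2 NBE for type theory

The proof in [5] interprets each type by a proof-relevant predicate on terms, indexed over renamings. Unquote gives a witness for every neutral term, and quote extracts a normal form from a witness. Coquand [13] extended this to universes by including the predicate, with quote and unquote, in the witness for a type.

### 1.3 NBE for strict QIITs

The natural witnesses at a strict QIIT are the elements of the free algebra on the neutral terms. This description is circular in two ways.

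First, the sort of a neutral term has indices, which belong to the algebra being defined. We therefore add the generators one at a time. Tameness ensures that later generators do not disturb earlier elements.

Second, a neutral term has normal arguments, which may again belong to the algebra. We avoid this by recording those arguments only as terms. Quote then becomes the mere property of having a normal form, and stability still gives enough information to decide equality.

Theorem B poses a further problem. A host variable can stand for an unknown context, substitution or type, so normalisation for the initial model of the object theory does not suffice. We prove normalisation in a logical framework where these unknowns are base types and variables. We then embed the free algebras of Syn(Φ) into that framework.

### 1.4 Structure of the proof and the paper

Sections 2 and 3 fix the metatheory and the object theory. Section 4 defines normal forms and section 5 constructs the free algebra on neutral terms. Section 6 gives the logical predicate interpretation. Section 7 proves stability and decidability, and section 8 proves Theorem B. The other theorems follow in section 9.

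### 1.5 Related work

Algebraic equations over non-dependent sorts have been added to conversion by Strub [25] and by Allais, McBride and Boutillier [1]. Free extensions of algebras appear as NBE domains in the work of Corbyn et al. [14]. The syntax of type theory needs dependent sorts, and its standard interpretation needs large elimination. Rewrite rules [11] can make some of its equations definitional, but they carry no termination guarantee and do not cover type-directed laws [18].

Kaposi and Pujet [19] make the substitution calculus strict by changing the presentation of the syntax. Kaposi, Kovács and Kraus [18] obtain all equations definitionally through a shallow embedding, which has no eliminator. Section 8 extends their injectivity theorem from the initial algebra to free algebras, using the presheaf method familiar from [15, 7].

Without K, Altenkirch, Kaposi and Xie [6] interpret a set-level syntax in the universe of sets. Kraus [23] treats general universes in two-level type theory.

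For the history of semisimplicial types, see [3]. They can be defined in two-level type theory [7], in displayed type theory [22], and in homotopy type theory with one additional axiom [12]. Allioux, Finster and Sozeau [2] use definitional monad laws to obtain related coherent structures. We know of no published proof of both canonicity and decidable type checking for any of these systems. The idea of generating semisimplicial types by unary parametricity, which we use in section 9, is due to Kolomatskaia and Shulman [22].

## 2. Metatheory and notation

We work in set theory with Grothendieck universes V₀ ∈ V₁ ∈ …, all containing the syntax. Syntax is intrinsically typed and quotiented, so equality of terms means conversion. Algorithms operate on fully annotated expressions. A bar, as in ā, denotes a tuple.

A *theory* 𝕋 is a finite generalised algebraic theory [9]: a list of dependent sorts S(x̄), operations o(x̄), and equations between terms. There are no equations between sorts. We use the following standard facts [9, 17].

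- Each 𝕋-context Ξ has a free algebra F_Ξ, consisting of the terms in Ξ modulo the equations.
- A homomorphism from F_(Ξ, x:S(ā)) to A is a homomorphism h : F_Ξ → A together with an element of A_S(hā).
- Pullbacks and unions of chains of algebras are computed on elements.
- A *displayed algebra* over A, that is, a family of motives and methods respecting the equations, has a total algebra with a projection to A.

A homomorphism is *injective* if it is injective on every instance of every sort.

**Definition.** The theory 𝕋 is *tame* if:

- **(T1)** an algorithm decides, given Ξ and two well-formed terms of the same sort, whether they are equal in F_Ξ;
- **(T2)** every map F_Ξ → F_(Ξ, x:S(ā)) is injective.

Without (T2), an equation could depend on whether a sort is inhabited. Theories without equations are tame. So is the theory of categories, whose free algebras are path categories.

## 3. Object theory

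### 3.1 The framework

Our framework is a category with families whose types we call *kinds*. It has function kinds (x:X) → Y, pair kinds (x:X) × Y and a unit kind ⊤, all with β and η. For a fixed N and each i ≤ N, there is a kind tyᵢ, and for A : tyᵢ there is a kind tm A. We also include base kinds K₀, K₁, …, which have no constants and are needed only in section 8.

The only laws for kinds are the substitution laws. Hence the kind formers are injective and pairwise disjoint, by the argument of [5, §4]: pushing substitutions inwards gives each kind a unique tree of formers.

### 3.2 Signatures

Every signature begins with the following *negative* type formers C(p̄). Each has an associated kind X_C(p̄).

| C(p̄) | level | X_C(p̄) |
|---|---|---|
| Π(A : tyᵢ, B : tm A → tyⱼ) | max(i,j) | (x : tm A) → tm (B x) |
| Σ(A : tyᵢ, B : tm A → tyⱼ) | max(i,j) | (x : tm A) × tm (B x) |
| 1ᵢ | i | ⊤ |
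| Uᵢ, for i < N | i+1 | tyᵢ |

There are constants in_C : X_C(p̄) → tm C(p̄) and out_C in the other direction, with equations making them inverse. For Uᵢ we call them code and El.

These are followed by any finite sequence of the declarations below.

**Identity types.** We add Id(A,a,b) and refl, and the eliminator J(A,a,M,m,b,e) with its computation rule, at any chosen levels.

**Postulates.** We add a constant c : tm A, for a closed type A.

**Data.** For a tame theory 𝕋, we add a constant S(x̄) : ty₀ for each sort, a constant o(x̄) for each operation, and all the equations of 𝕋. A variable of sort S(ā) is read as a variable of kind tm S(ā). In each context Ψ, the terms of these kinds form a 𝕋-algebra TM(Ψ).

**Strict induction** over an earlier data declaration. We give a telescope of parameters d̄, each of kind (ȳ : tm B̄) → tyᵢ or (ȳ : tm B̄) → tm B, where ȳ may be empty. In this context we give a displayed algebra over TM, consisting of:

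- a type M_S(x̄, x̄ᴹ, x), of any level, for each sort;
- a term oᴹ(x̄, x̄ᴹ) for each operation.

The displayed equations must hold by conversion in the preceding signature. We then add, in the order of the declarations of 𝕋,

    f_S(d̄, x̄, x) : tm M_S(x̄, f x̄, x)          f(o(x̄)) = oᴹ(x̄, f x̄).

The natural numbers are a data declaration without equations. Their usual eliminator is a strict induction whose parameters are the motive and the two methods.

We write 𝓛 for the initial model of the framework with a signature Φ. Until section 8, contexts and terms are those of 𝓛.

### 3.3 The syntax of a signature

After currying and splitting pairs, all constants and equations of Φ are second order. The theory Syn(Φ) is their usual first-order presentation [20]. It has sorts

    Con,   Sub(Δ,Γ),   Tyᵢ(Γ),   Tmᵢ(Γ,A)

and the operations and equations of a category with families. We write · for the empty context, Γ.A for extension and p for weakening. Each constant of Φ gives an operation in an arbitrary context, together with a substitution law. Arguments that bind variables become types or terms in extended contexts. Each equation of Φ gives an equation in an arbitrary context.

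The *type theory of Φ* is the initial algebra of Syn(Φ). We use two standard constructions [15, 20, 26].

**(Pointwise algebra.)** Let 𝓜 be a model of the framework with Φ, and Θ one of its contexts. There is a Syn(Φ)-algebra Pw(𝓜,Θ) whose contexts are the kinds over Θ. Its substitutions, types and terms are the terms of kinds

    Δ → Γ,      Γ → tyᵢ,      (γ:Γ) → tm (A γ).

The empty context is ⊤, extension is (γ:Γ) × tm (A γ), and the constants act pointwise.

**(Presheaf model.)** If 𝒞 is a Syn(Φ)-algebra, the presheaves on its category of contexts form a model Psh(𝒞) of the framework with Φ. Here tyᵢ and tm are the presheaves of types and terms, and the Kⱼ may be chosen arbitrarily. The Yoneda embedding y preserves the empty context and extension up to canonical isomorphism. Modulo these isomorphisms, it identifies the substitutions, types, terms and operations of 𝒞 with the pointwise ones over representables.

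## 4. Normal forms

We define neutral forms n and normal forms v mutually. They are finite typing derivations, and each denotes a term ⌜n⌝ or ⌜v⌝. The neutral forms are

    n ::= x | c | n v | n.1 | n.2 | out_C(v̄,n) | J(v̄,n) | f_S(v̄,n),

where c is a postulate and v̄ lists all the other arguments of the constant. The normal forms depend on the kind.

| kind | normal forms |
|---|---|
| function, pair, unit | λx.v, (v,w), () respectively |
| Kⱼ | neu n |
| tyᵢ | neu n; C(v̄), where C is negative, Id or a sort |
| tm C(p̄), with C negative | in_C v |
| tm ⌜m⌝, with m neutral | neu n |
| tm Id(A,a,b) | neu n; refl, if a = b |
| tm S(ā) | o(v̄); gen(v̄,n), where ⌜v̄⌝ = ā |

Both neu n and gen(v̄,n) denote ⌜n⌝. A term is *normalisable* if some normal form denotes it. Normal forms need not be unique, since we have not oriented the equations of 𝕋.

A *spine* is the result of replacing each normal argument v of a neutral form by the term ⌜v⌝. It is thus a variable or postulate followed by a sequence of eliminations with normalisable arguments. A spine n determines its kind and its term ⌜n⌝.

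A *head* of A : tyᵢ is either a spine denoting A, or a formal expression C⟨p̄⟩ with p̄ normalisable and C(p̄) = A. A type with a head is normalisable.

Renamings [5, §5] act on all these notions and commute with ⌜–⌝.

## 5. The free algebra on neutral terms

Fix a data declaration 𝕋 and a context Ψ. Let A be a 𝕋-algebra with a homomorphism ε : A → TM(Ψ). A *request* is a triple (S,ā,n), where ā is a tuple of indices in A for the sort S, and n is a spine of kind tm S(εā).

A *Ψ-algebra* is such an A together with, for each request, an element

    gen(ā,n) ∈ A_S(ā)    with    ε(gen(ā,n)) = ⌜n⌝.

Morphisms of Ψ-algebras are homomorphisms preserving ε and gen.

A *labelled context* is a finite 𝕋-context Ξ with a homomorphism ε : F_Ξ → TM(Ψ), in which each variable x : S(ā) is labelled by a request (S,ā,n) with εx = ⌜n⌝. Different variables must have different labels.

**Lemma 1.** There is an initial Ψ-algebra G(Ψ). It is countable, and εw is normalisable for each of its elements w. For every labelled context Ξ, the homomorphism F_Ξ → G(Ψ) sending each variable to gen of its label is injective.

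*Proof.* Start with a labelled context Ξ₀ = Ξ. To obtain Ξₖ₊₁, take a request (S,ā,n) over Ξₖ that is not yet a label. Add a variable x : S(ā) with this label, and set εx = ⌜n⌝. If there is no such request, do nothing.

By (T2), each map between successive free algebras is injective, so distinct labels remain distinct. Every stage has countably many requests. We can therefore schedule the choices so that every request eventually becomes a label.

Let G be the union of the chain. Each request over G labels exactly one variable, and we take that variable as the value of gen.

Let A be another Ψ-algebra. A morphism h : G → A must send the variable labelled (S,ā,n) to gen(hā,n). By freeness, this prescription defines a unique homomorphism over TM(Ψ) at each successive stage. The union of these preserves gen. So G is initial, whichever Ξ we started from, and F_Ξ embeds in it.

Finally, we show by induction on the stage that ε takes normalisable values, starting from the empty context. A new variable has the normal form gen(v̄,n), where v̄ are normal forms of its indices. For an operation we use o(v̄). ∎

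Let r : Ω → Ψ be a renaming and A an Ω-algebra. The pullback of A along TM(Ψ) → TM(Ω) is a Ψ-algebra, so initiality gives:

**(†)** There is a unique homomorphism h : G(Ψ) → A such that εhw = (εw)[r] and h(gen(ā,n)) = gen(hā, n[r]).

Taking A = G(Ω) makes G functorial in renamings.

## 6. The logical predicate interpretation

A *candidate* 𝒳 on a kind X in context Ψ consists of:

- sets 𝒳(r,t) of *witnesses*, for renamings r : Ω → Ψ and terms t of kind X[r], with a functorial action of renamings;
- an *unquote* map giving u(n) ∈ 𝒳(r,⌜n⌝) for each spine n of kind X[r], naturally in renamings.

We require the *quote* property: every term that has a witness is normalisable. A candidate is restricted along a renaming by composition. It is *i-small* if its sets lie in Vᵢ. We usually omit r, and write a′ for a witness for a.

We define a displayed model over 𝓛.

- A context Γ is interpreted by sets of witnesses γ′ for substitutions γ : Ψ → Γ, with an action of renamings.
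- A kind X is interpreted by a candidate X′(γ,γ′) on X[γ].
- A term t is interpreted by a witness t′(γ,γ′) for t[γ].

The last two must commute with renamings. The substitution calculus is interpreted as in [5, §6]: context extension pairs witnesses, and substitution composes them. The definitions below are pointwise in (γ,γ′), so they satisfy the substitution laws.

### 6.1 Kinds

A witness for g : (x:X) → Y is a natural family that sends a renaming r, a term a and a witness a′ to a witness for g[r] a. We set

    u(n)(r,a,a′) := u(n[r] a).

Here n[r] a is a spine because a is normalisable, by quote for X. To prove quote for g, extend the context by x and apply the witness to (x,u(x)). By quote for Y, the term g x has a normal form v. Then λx.v denotes g, by η.

A witness at a pair kind is a pair of witnesses for the projections, with u(n) := (u(n.1), u(n.2)). At ⊤ there is one witness. Quote again follows from η. Abstraction, application, pairing and projections are interpreted by the corresponding operations on witnesses, which validate β and η as in [5, 13].

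Write Sp for the family whose witnesses for t are the spines denoting t, with u(n) := n. It is a candidate on every kind that has the normal form neu n. We interpret Kⱼ by Sp.

A witness for A : tyᵢ is a pair (h,𝒜), where h is a head of A and 𝒜 is an i-small candidate on tm A. We set u(n) := (n,Sp). Quote holds because A has a head. This candidate on tyᵢ is (i+1)-small. The kind tm A is interpreted by the component 𝒜.

### 6.2 Constants

We interpret the constants in the order of their declaration. For a type former C we always take the head C⟨p̄⟩. Its parameters are normalisable by quote. The same reason justifies the spines formed below.

**Negative formers.** The witnesses for t : tm C(p̄) are the witnesses for out_C(p̄,t) in the interpretation of X_C(p̄). We set u(n) := u(out_C(p̄,n)). If v denotes out_C(p̄,t), then in_C v denotes t, which gives quote. The table in section 3.2 shows that the candidate has the required size. Both in_C and out_C act as the identity on witnesses, so their equations hold.

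**Identity types.** The witnesses for e : tm Id(A,a,b) form a disjoint union. One summand is the set of spines denoting e. The other contains one element ⋆ if (a,a′) = (b,b′) and e = refl, and is otherwise empty. Unquote is the first inclusion, quote is immediate, and refl′ := ⋆.

On ⋆, the interpretation of J returns m′, which has the right type by the condition on ⋆. On a spine n it returns u(J(A,a,M,m,b,n)). Renamings preserve the summands, so this is natural. The computation rule holds by definition.

**Postulates.** We set c′ := u(c).

**Data.** Given witnesses ā′ for ā, the witnesses for t : tm S(ā) are

    { w ∈ G_S(ā′) | εw = t },        with u(n) := gen(ā′,n).

Operations are interpreted by those of G. By induction on the declarations of 𝕋, witnesses for a 𝕋-context are environments in G, and a 𝕋-term is interpreted by its value in G. Hence the definition is well typed and the equations hold. Quote and smallness follow from Lemma 1.

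**Strict induction.** Fix Ψ and parameters d̄ with witnesses d̄′. The motives and methods belong to the preceding signature, so they have already been interpreted.

We form a displayed algebra over G(Ψ). Given w ∈ G_S(ā) and displayed indices āᴹ, its fibre is the set of witnesses for the term f_S(d̄,εā,εw) in the candidate M_S′(d̄′,ā,āᴹ,w).

The interpretation of a method oᴹ produces a witness for oᴹ(εx̄, f(εx̄)). By the computation rule in 𝓛, this term is f(ε(o(x̄))). So the methods give displayed operations. The displayed equations are conversions of the preceding signature, and therefore hold in its interpretation.

Let A be the total algebra. We make it a Ψ-algebra by setting

    gen((ā,āᴹ), n) := ( gen(ā,n), u(f_S(d̄,εā,n)) ).

The projection A → G(Ψ) is a morphism of Ψ-algebras. By initiality it has a unique section s that is also such a morphism. We define f′(w) to be the second component of s(w).

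The computation rules hold because s is a homomorphism. Naturality follows from the uniqueness in (†), since renaming before or after s gives two maps with the property stated there. Finally, s preserves gen, so

    f′(gen(ā,n)) = u(f_S(d̄,εā,n)).                                  (‡)

This completes the displayed model. By initiality of 𝓛, every context, kind and term has an interpretation.

## 7. Stability and decidability

Unquoting the variables of Ψ in order gives a witness ψ for the identity substitution. Put val t := t′(id,ψ). At a kind X, the map u below is that of X′(id,ψ).

**Lemma 2 (stability).** For every spine n, val ⌜n⌝ = u(n).

*Proof.* By induction on n. For a variable, this follows from the definition of ψ and naturality of u. For a postulate it is the definition. For an application,

    val(⌜n⌝ a) = (val ⌜n⌝)(id, a, val a) = u(n)(id, a, val a) = u(n a).

Projections and out_C follow in the same way from the definitions of u. For J, the induction hypothesis says that the principal argument has the spine n as its witness, so the second clause for J applies. For f_S, it says that the witness is gen(val ā, n), and we use (‡). ∎

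**Lemma 3.**

1. Every term is normalisable.
2. Every A : tyᵢ has exactly one head.
3. At a kind with the normal form neu n, different spines denote different terms. No spine denotes refl.
4. For each data declaration, ε : G(Ψ) → TM(Ψ) is an isomorphism.

*Proof.* For (1), apply quote to val t.

For (2), val A contains a head, and we show that every head of A equals this one. For a spine this is Lemma 2. For C⟨p̄⟩ it is the definition of the interpretation of C.

For (3), the map u is injective at these kinds and never returns ⋆. At tm ⌜m⌝ this uses val ⌜m⌝ = (m,Sp). Now apply Lemma 2.

For (4), val is a homomorphism TM(Ψ) → G(Ψ), and ε ∘ val = id. By Lemma 2,

    val(ε(gen(ā,n))) = val ⌜n⌝ = gen(val(εā), n).

So val ∘ ε is an endomorphism of the initial Ψ-algebra, and is the identity. ∎

By Lemmas 1 and 3(4), the map ε : F_Ξ → TM(Ψ) is injective for every labelled context Ξ. This reduces conversion at data types to the word problem of 𝕋.

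**Lemma 4.** Equality of terms and of kinds in 𝓛 is decidable. Weakening the context identifies no terms or kinds. Neither does adding declarations or raising N.

*Proof.* Following the bidirectional organisation of [5, §7], we define two procedures by mutual induction on the larger height of their inputs.

*Given two neutral forms in the same context, decide whether they have the same spine.* The last rules must agree, and variables and postulates are compared by name. For applications we first compare the functions. If their spines agree, their kinds agree, so we can compare the normal arguments. For projections we recurse. For out_C, J and f_S we compare the arguments from left to right. Agreement of the earlier arguments ensures that the next two have the same kind.

*Given two normal forms of the same kind, decide whether they denote the same term.* By injectivity and disjointness of the kind formers and Lemma 3(2), both come from the same case of the table in section 4.

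For abstractions, pairs, () and in_C we compare the components. This is correct by β. At Kⱼ, tyᵢ, neutral types and identity types, we check that the last rules agree and then compare the neutral forms or the parameters. This is correct by Lemma 3(2) and 3(3).

At tm S(ā), we translate both inputs into 𝕋-terms, building a labelled context Ξ as we go. We begin with the empty context.

- To translate o(v̄), translate v̄ and apply o.
- To translate gen(v̄,n) at a sort S, first translate v̄ to b̄. Compare n with the neutral forms that label the variables introduced so far. If one has the same spine, return its variable. Otherwise add a variable of sort S(b̄), label it with n, and return it.

Only proper subderivations are compared, so the induction is well founded. The labels are distinct, and ε sends the translation of v to ⌜v⌝.

The translations are well formed. Indeed, each required equality of sorts holds after applying ε, as an equality of kinds. By Lemma 3(2), the sort symbols and the images of the indices agree. By injectivity of ε, the indices themselves agree.

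Again by injectivity, the two inputs denote the same term exactly when their translations are equal in F_Ξ. We decide this by (T1).

To compare arbitrary terms, we search for normal forms denoting them. Derivations and conversions are recursively enumerable, and the search succeeds by Lemma 3(1). Kinds are compared structurally.

The two procedures inspect only rule names and whether two variables coincide. Weakening and extending the signature send normal forms to normal forms and leave these data unchanged. The answers are therefore the same, which proves the last two claims. ∎

## 8. Tameness of the syntax

We now prove Theorem B. Let Ξ be a context of Syn(Φ). By recursion on Ξ, we define a framework context Θ and a homomorphism

    k : F_Ξ → Pw(𝓛,Θ).

The j-th variable of sort Con is sent to Kⱼ. For a variable of any other sort, we extend Θ by a variable of the corresponding kind and use that as its image.

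| sort | kind |
|---|---|
| Sub(Δ,Γ) | kΔ → kΓ |
| Tyᵢ(Γ) | kΓ → tyᵢ |
| Tmᵢ(Γ,A) | (γ : kΓ) → tm (kA γ) |

Both Θ and k are computable on expressions.

**Lemma 5.** The homomorphism k is injective.

*Proof.* Put 𝒞 := F_Ξ and 𝒫 := Pw(Psh(𝒞), ·). We form a third algebra ℰ. Its contexts are triples (Γ,P,φ), where Γ is a context of 𝒞, P is a presheaf and φ : yΓ ≅ P. Its substitutions, types and terms are those of 𝒞. The empty context and extension are formed in 𝒞 and 𝒫 simultaneously, with the canonical isomorphisms.

There are homomorphisms π₁ : ℰ → 𝒞 and π₂ : ℰ → 𝒫. The second applies the Yoneda embedding and transfers along φ. By the Yoneda lemma it is injective on each set of substitutions, types and terms.

Define e : F_Ξ → ℰ by sending a context variable Γ to (Γ,yΓ,id) and every other variable to itself. Then π₁e = id. Hence π₂e is injective on substitutions, types and terms.

Now interpret 𝓛 in Psh(𝒞), sending Kⱼ to the representable on the j-th context variable and the unused base kinds to ⊤. An environment θ for Θ gives a homomorphism ev_θ : Pw(𝓛,Θ) → 𝒫. We choose θ by recursion on Ξ, maintaining the equation

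    ev_θ ∘ k = π₂ ∘ e

on the terms over each prefix of Ξ. For a context variable, it holds by the choice of Kⱼ. For another variable x, we give the new variable of Θ the value π₂ex. This has the right kind by the equation for the preceding prefix. The equation then holds on all terms over the longer prefix, by freeness. It follows that k is injective on substitutions, types and terms.

It remains to treat contexts. A context of F_Ξ is · or a variable, followed by extensions. Its image is ⊤ or a base kind, followed by as many pair formers. Suppose that two contexts have the same image. By injectivity and disjointness of the kind formers, they have the same beginning and length, and their corresponding types have the same images. By induction on the length and injectivity on types, they are equal. ∎

*Proof of Theorem B.* By Lemma 5, equality in F_Ξ reduces to equality in 𝓛, which is decidable by Lemma 4. This is (T1).

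Adding a variable to Ξ either leaves Θ unchanged or extends it by one variable, and k commutes with the resulting weakening. Two old elements that become equal therefore have equal weakened images. By Lemmas 4 and 5 they were already equal. This is (T2). ∎

## 9. Reaping the fruits

### 9.1 Decidability and canonicity

*Proof of Theorem A.* Conversion in the type theory of Φ is the word problem of Syn(Φ) for the empty Ξ, so it is decidable by Theorem B. To check an annotated expression, we recursively infer the sorts of its arguments and compare their indices with the required ones. The finitely many side conditions of a strict induction are decided by Lemma 4.

Suppose there are no postulates. Then the empty context has no spines, so G(·) is the initial 𝕋-algebra. By Lemma 3(4), so is TM(·). The closed data terms of the type theory form a 𝕋-algebra, which k embeds in TM(·). An initial algebra has no proper subalgebra, so this embedding is an isomorphism. ∎

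In particular, in a signature without postulates, closed natural numbers are numerals. The closed elements of a strict syntax are exactly the expressions of the object theory up to conversion.

### 9.2 The simplicial model

We use the following result of Kapulkin and Lumsdaine [21]. For each inaccessible size there is a universal small Kan fibration. Its base is a Kan complex, it is univalent, and it supports Π, Σ, unit and identity types.

Interpret the framework in simplicial sets, with tyᵢ and tm given by these fibrations for increasing sizes. This interprets the negative formers and identity types.

For a data declaration, let I be the initial 𝕋-algebra, viewed as a family of discrete simplicial sets. Maps between discrete simplicial sets are Kan fibrations. We may therefore choose codes for the sorts and transfer the operations from I. The equations hold strictly.

For a strict induction, fix an n-simplex of the parameters. Evaluating the motives and methods in dimension n gives a displayed algebra over I in sets, which has a unique section. By uniqueness, these sections commute with the simplicial operators. They interpret f and its computation rules.

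Thus a signature is consistent whenever its postulates hold in this model. These may include univalence and decidable equality for every data sort. The same argument in sets shows consistency with K.

### 9.3 Interpreting the syntax

Let Φ have top level N. We form Φ⁺ by raising the top level to N+1, declaring Syn(Φ) as data, and adding the following strict induction. We leave code and El implicit.

    ⟦Γ⟧ : U_N                    ⟦·⟧    = 1
    ⟦σ⟧ : ⟦Δ⟧ → ⟦Γ⟧              ⟦Γ.A⟧  = Σ(γ : ⟦Γ⟧). ⟦A⟧ γ
    ⟦A⟧ : ⟦Γ⟧ → Uᵢ               ⟦A[σ]⟧ = λδ. ⟦A⟧ (⟦σ⟧ δ)
    ⟦t⟧ : Π(γ : ⟦Γ⟧). ⟦A⟧ γ      ⟦t[σ]⟧ = λδ. ⟦t⟧ (⟦σ⟧ δ)

The remaining substitution operations become identity, composition, pairing, projections and the map to 1. An operation arising from a constant of Φ is interpreted pointwise by that same constant.

The laws of the substitution calculus, and the substitution laws of the operations, hold by β and η. An equation arising from Φ holds by β, η and that same equation. So the side conditions of strict induction are met.

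*Proof of Theorem C.* Let H₀ have top level 0, identity types and natural numbers. Let Hₙ₊₁ be Hₙ⁺ together with identity types, J and induction on numbers at the new level, and a postulate of univalence for Uₙ. Theorem B shows inductively that each Hₙ is a signature, and section 9.2 shows that it is consistent.

The algorithms for Hₙ are obtained uniformly in n. By Lemmas 4 and 5, later stages add no conversions between earlier terms. Every expression and derivation lies in a finite stage, so the union is consistent and has decidable type checking. ∎

### 9.4 Semisimplicial types

Let Φ₀ have top level 1 and no declarations. We work in Φ₀⁺ with natural numbers and identity types. We add one more strict induction, the unary parametricity translation, which takes the strict syntax to itself:

    Γᵈ : Ty₁(Γ)                  σᵈ : Tm(Δ.Δᵈ, Γᵈ[σ∘p])
    Aᵈ : Tyᵢ(Γ.Γᵈ.A[p])          tᵈ : Tm(Γ.Γᵈ, Aᵈ[id, t[p]]).

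Using names for object variables, and omitting unchanged environments, its main clauses are

    ·ᵈ = 1                       (Γ.A)ᵈ(γ,a) = Σ(γ′ : Γᵈ γ). Aᵈ(γ,γ′,a)
    (A[σ])ᵈ(δ,δ′,a) = Aᵈ(σ δ, σᵈ(δ,δ′), a)
    (Π A B)ᵈ(g) = Π(a : A)(a′ : Aᵈ a). Bᵈ(a, a′, g a)
    (Σ A B)ᵈ(z) = Σ(a′ : Aᵈ z.1). Bᵈ(z.1, a′, z.2)
    1ᵈ(z) = 1                    U₀ᵈ(Z) = El Z → U₀
    (El t)ᵈ(a) = El(tᵈ a)        (code A)ᵈ = λa. code(Aᵈ a)
    (λa.b)ᵈ = λa a′. bᵈ          (g a)ᵈ = gᵈ a aᵈ.

Composition and substitution in terms are treated like substitution in types. Identities, units, pairs and projections act componentwise.

This is the standard parametricity model [8, 16, 18]. Its displayed equations are equational consequences of those of Syn(Φ₀). Since the latter are now conversions, it is a valid strict induction.

Consider the type of triples

    Σ(Γ : Con) Σ(A : Ty₁ Γ). Tm(Γ.A, Γᵈ[p]).

It contains start := (·, U₀, ()). It also has an endofunction

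    step(Γ,A,s) := (Γ.A, A⁺, s⁺),
    A⁺(γ,a)     := Aᵈ(γ, s(γ,a), a),
    s⁺(γ,a,b)   := (s(γ,a), b).

The last line is well typed by the clause for (Γ.A)ᵈ and the substitution laws. No equality proof is needed, even though Γ, A and s are variables.

By recursion on n : ℕ, put (Γₙ,Aₙ,sₙ) := stepⁿ(start), and define

    SST : ℕ → U₁,          SST n := ⟦Γₙ⟧.

For a variable n we have the conversion SST(n+1) = Σ(Z : SST n). ⟦Aₙ⟧ Z. The limit of this tower is therefore the type

    Σ(Z : Πn. SST n). Πn. Id((Z(n+1)).1, Z n).

*Proof of Theorem D.* By Theorem A and section 9.2, it remains to identify the stages of the tower. As in [22], read a number m as the set of positions of its binary ones. Write |m| for the size of this set, and list subsets in numerical order. We claim that for every numeral n,

    Γₙ = (Z₀ : A₀, …, Zₙ₋₁ : Aₙ₋₁),
    sₙ(Z₀,…,Zₙ) = (Z₁,…,Zₙ),
    Aₙ = Π( x_m : Z_|m|(x_l)_{l ⊊ m} )_{m < 2ⁿ−1}. U₀.

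This holds for n = 0, and step preserves the first two equations by definition. The type Aₙ₊₁ is the translation of Aₙ, applied to Zₙ, with the witness for each earlier Zₖ replaced by Zₖ₊₁.

The translation turns each binder x_m into two binders, which we name x_(2m) and x_(2m+1). The first has the original type with all indices doubled. The second has type Z_(|m|+1), applied to x_(2l), x_(2l+1) for each l ⊊ m, and then to x_(2m). These indices are exactly the proper subsets of 2m+1, in order.

Finally, translating U₀ adds one binder. Its type is Zₙ applied to the x_(2l) with l < 2ⁿ−1, so it is the binder numbered 2ⁿ⁺¹−2. This proves the claim.

Thus Zₙ is a family indexed by all the proper faces of a simplex with n vertices, including the empty face. The standard interpretation turns Γₙ into the corresponding iterated Σ-type. These are the truncated augmented semisimplicial types. The unaugmented ones are those with Z₀ contractible. ∎

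## 10. Conclusions and further work

The equations of an intrinsic syntax can all be made definitional without losing canonicity or decidability, and the construction applies to the theory it produces. Strict induction then gives the standard interpretation and parametricity with no coherence proofs.

Strict induction does not cover models whose equations hold only propositionally, such as the normalisation model of [5]. For these one can postulate the ordinary eliminator, with propositional computation rules. It is valid in the set model and preserves decidability. As with postulated univalence, our canonicity theorem then no longer applies. It would be useful to combine strict QIITs with a host in which both principles compute.

Our results concern an extension of homotopy type theory, and say nothing about definability in the unextended theory. We have treated closed finitary QIITs, given no complexity bounds, and not formalised the proofs.
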